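\documentclass[10pt,oneside]{amsart}
\usepackage{latexsym,amssymb,amsfonts,amsmath}

\makeatletter
\renewcommand{\@secnumfont}{\bfseries}
\makeatother

\newcommand{\QED}{\hfill $\Box$}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\spec}{\mathrm{sp}}

\begin{document}
\thispagestyle{empty}

\begin{center}
{\Large \bf
A short proof of the M\"uller--Sarkar theorem \\ \vspace*{0.3em}
on the genus spectrum of abelian $p$-groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{1em}

{\small \begin{center}{\bf Abstract}\end{center}

M\"uller and Sarkar showed that an abelian $p$-group with `large'
invariants has no gap in its genus spectrum, computed its minimum genus,
and listed the signatures attaining the minimum. We give a short proof of
the whole theorem, for all primes, directly from Riemann's existence theorem.
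The lower bound and its cases of equality come from comparing a generating
set with a basis of the group. Each larger genus is realized by
modifying a basis as prescribed by the digits of a single integer.
No classification of the signatures of the group is needed.

Mathematics Subject Classification (MSC2020): 20H10; 20K01, 30F35, 57M60.
}

\begin{center}\small {\bf Contents}

\begin{tabular}{rp{240pt}r}
\ref{introsec} & Introduction \dotfill & \pageref{introsec}\\
\ref{presec} & Actions and generating sets \dotfill & \pageref{presec}\\
\ref{lowsec} & Comparing with a basis \dotfill & \pageref{lowsec}\\
\ref{upsec} & Modifying a basis \dotfill & \pageref{upsec}\\
\ref{mainsec} & The main result \dotfill & \pageref{mainsec}\\
\ref{exsec} & Examples \dotfill & \pageref{exsec}\\
\end{tabular}
\end{center}


\section{\bf Introduction}\label{introsec}

\subsection{Genus spectra}\label{spectra}
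The {\bf genus spectrum} of a finite group consists of the genera $g\geq 0$
of the compact Riemann surfaces on which it acts faithfully and
holomorphically. We are concerned with the groups
$$ G=\Z_p^{r_1}\oplus\Z_{p^2}^{r_2}\oplus\cdots\oplus\Z_{p^e}^{r_e}, $$
where $p$ is a prime, $e\geq 1$ and $r_e\geq 1$. We write $G$ additively,
and denote its exponent by $q:=p^e$.

Our terminology is that of \cite{ms}. An action of $G$ in genus $g$ has
{\bf reduced genus} $g_0:=(g-1)\cdot q/|G|$. The reduced genera form
the {\bf reduced spectrum} $\spec_0(G)$, whose least element is the
{\bf reduced minimum genus} $\mu_0(G)$. Put $\epsilon:=2$ if $p=2$ and
$r_e\geq 2$, and $\epsilon:=1$ otherwise. A theorem of Kulkarni \cite{kul}
implies that $\spec_0(G)$ consists of all but finitely many elements of
$$ \mathbb S:=\tfrac{1}{\epsilon}\cdot(\{-1\}\cup\N_0). $$
The {\bf reduced stable upper genus} $\sigma_0(G)$ is the least element of
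$\mathbb S$ from which on all elements of $\mathbb S$ lie in $\spec_0(G)$.

We say that $G$ has {\bf large invariants} if
$$ r_1,\dotsc,r_{e-1}\geq p-1 \quad\textrm{and}\quad r_e\geq\max\{p-2,1\}. $$
The purpose of this note is a new proof of the main theorem of M\"uller
and Sarkar \cite[Thm.6.2]{ms}, whose first part reads as follows.

\subsection*{Main Theorem (\ref{mainthm})}
If $G$ has large invariants, then $\mu_0(G)=\sigma_0(G)=M$, where
$$ M:=\frac{1}{2}\cdot\bigg(-1-p^e+\sum_{i=1}^e(p^e-p^{e-i})\cdot r_i\bigg). $$

The second part, which is stated and proved in (\ref{mainthm}) as well, lists
all signatures of the actions of minimum genus. The theorem is the source of
the counterexamples in \cite[Sect.7]{ms} to Talu's conjecture that, for $p$
odd, the spectrum determines $G$.

\subsection{Earlier work}
Maclachlan \cite{mac} found the minimum genus $g\geq 2$ of the non-cyclic
abelian groups. For $p$ odd, Talu \cite{tal} gave a criterion for a
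signature to occur for $G$, and computed $\sigma_0(G)$ for the invariants
$(p-1,\dotsc,p-1,p-2)$.

The proof in \cite{ms} first establishes such a criterion for all primes,
with a four-case construction for its sufficiency. It then rewrites the
criterion in terms of monotone integer sequences, splits these into $e+1$
families, and minimizes the genus on each family by means of hull sequences.
The only other proof we know of is due to Chen and Li \cite[Ex.4.3]{cl},
and covers the first part of the theorem for $p$ odd. They describe
$\spec_0(G)$ by an auxiliary function, obtained from an analysis of the
subgroups of $G$ and the ranks of their quotients, and then estimate this
function case by case. Both papers contain general results on abelian
$p$-groups which we neither use nor reprove.

\subsection{The present approach}
We never decide which signatures occur in general. The only result
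quoted in the proof is the classical Theorem (\ref{riemann}).

{\bf Section \ref{presec}:}
We attach a weight to a generating set, and express $g_0-M$ by the amount by
which this exceeds the weight of a basis.

{\bf Section \ref{lowsec}:}
A divisibility argument shows that if $g_0\leq M$, then the signature is one
afforded by a basis. This yields the lower bound and its cases of equality
at the same time.

{\bf Section \ref{upsec}:}
To realize $g_0>M$, we expand $2(g_0-M)$ into digits. Each digit says how
many basis elements of a given order to modify, and the assumption of large
invariants guarantees that there are enough of them.

{\bf Sections \ref{mainsec} and \ref{exsec}:}
We deduce the theorem and illustrate it.

Several ingredients have precedents. Lemma (\ref{compare}) is a standard
fact, used in other forms in \cite[Thm.4.4]{ms} and \cite[Thm.2.4]{cl}.
The signatures in (\ref{basic}) are among Maclachlan's candidates for the
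minimum, and the estimate (\ref{sign}), including its use of parity,
corresponds to one in \cite[6.1, 6.2]{ms}. A digit expansion is used in
\cite[3.3, 6.2]{ms} to produce integer sequences, and generators are shifted
by multiples of an element of maximal order in \cite[Thm.4.5]{ms} and
\cite[Thm.2.4]{cl}. The simplification lies in the argument of
(\ref{lowprop}), and in applying the digits directly to a basis in
(\ref{upprop}). Together these replace the general theory.


\section{\bf Actions and generating sets}\label{presec}

From now on $G$ has large invariants. We fix a {\bf basis} of $G$,
consisting of one generator of each cyclic summand in (\ref{spectra}).
Thus $r_i$ basis elements have order $p^i$.

The signature of an action of $G$ on $X$ is recorded by its {\bf $p$-datum}
$(x_1,\dotsc,x_e;h)$. Here $h$ is the genus of $X/G$, and $x_i$ counts the
points of $X/G$ over which the stabilizers have order $p^i$.
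A {\bf generating vector} is a family
$$ (a_1,\dotsc,a_{2h};\,c_1,\dotsc,c_s), \quad\textrm{where}\quad h,s\geq 0, $$
which generates $G$ and satisfies $c_1+\cdots+c_s=0$. Its $p$-datum is
$(x_1,\dotsc,x_e;h)$, where $x_i$ counts the $c_k$ of order $p^i$.
Entries $c_k=0$ are permitted, and are not counted.

For abelian groups, Riemann's existence theorem and the Riemann--Hurwitz
formula take the following form; see \cite[Prop.2.1]{bro}.
It holds in every genus $g\geq 0$, since a generating vector is just an
epimorphism onto $G$ from the first homology group of a surface of
genus $h$ with $s$ punctures.

\subsection{Theorem}\label{riemann}
The $p$-data of the actions of $G$ are exactly the $p$-data of its generating
vectors. The corresponding reduced genus is given by
$$ 2g_0=(2h-2)\cdot q+\sum_{k=1}^s\bigg(q-\frac{q}{|c_k|}\bigg). $$
\QED

\subsection{Lemma}\label{integral}
We have $\spec_0(G)\subseteq\mathbb S$.

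\subsection*{Proof}
Since $g_0\geq -q/|G|\geq -1/\epsilon$, it suffices to show that the integer
$2g_0$ is even if $\epsilon=1$. For $p$ odd, all terms in (\ref{riemann})
are even. For $p=2$ we have $2g_0\equiv x_e\pmod 2$. If moreover $r_e=1$,
then $2^{e-1}G$ has order $2$, so multiplying $\sum c_k=0$ by $2^{e-1}$
shows that $x_e$ is even.
\QED

\subsection{Frames and weights}\label{frames}
A {\bf frame} is a finite family generating $G$, in which an even number of
entries are designated as {\bf handle entries}, the others being
{\bf branch entries}. Its {\bf closing element} $c$ is minus the sum of the
branch entries. Appending $c$ gives a generating vector, whose $p$-datum and
reduced genus we attribute to the frame. Conversely, deleting any one $c_k$
from a generating vector leaves a frame with closing element $c_k$.

The {\bf period} of a branch entry is its order, and the period of a handle
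entry is $\infty$. An entry of period $n$ has {\bf weight} $q-q/n$, where
$q/\infty:=0$, and the weight $w$ of a frame is the sum of the weights of its
entries. Thus (\ref{riemann}) reads $2g_0=w-q-q/|c|$. The basis, with all its
elements as branch entries, has weight $w_0=\sum_{i=1}^e(q-p^{e-i})r_i$, so
that $2M=w_0-q-1$. Hence every frame satisfies
\begin{equation}\tag{$\ast$}
2(g_0-M)=(w-w_0)+1-\frac{q}{|c|}.
\end{equation}


\section{\bf Comparing with a basis}\label{lowsec}

\subsection{Basic frames}\label{basic}
Call $f\in\{0,\dotsc,e\}$ {\bf admissible} if $d_f:=r_{f+1}+\cdots+r_e$ is
even. In this case let $B_f$ be the frame consisting of the basis, with the
$d_f$ elements of order greater than $p^f$ as handle entries. Since
$r_1,\dotsc,r_e\geq 1$, its closing element has order $p^f$.
So its $p$-datum is
$$ \un{x}^f:=(r_1,\dotsc,r_{f-1},r_f+1,0,\dotsc,0;\tfrac{1}{2}d_f), $$
to be read as $(0,\dotsc,0;\frac{1}{2}d_0)$ for $f=0$. By $(\ast)$, the
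value of $2(g_0-M)$ for $B_f$ is
$$ S_f:=\sum_{i=f+1}^e r_ip^{e-i}+1-p^{e-f}
=\sum_{i=f+1}^e(r_i-p+1)\cdot p^{e-i}. $$

\subsection{Lemma}\label{sign}
If $f$ is admissible, then $S_f\geq 0$, with equality if and only if
$r_i=p-1$ for all $i>f$.

\subsection*{Proof}
This is clear if $r_i\geq p-1$ for all $i>f$. Otherwise $f<e$ and
$r_e=p-2$, so $p$ is odd. Then $S_f+1$ is a non-negative multiple of $p$.
It is not zero, because $S_f\equiv d_f\equiv 0\pmod 2$. Hence $S_f>0$.
\QED

\subsection{Lemma}\label{compare}
Let $n_1\geq n_2\geq\cdots$ be the periods of a frame, and let
$m_1\geq m_2\geq\cdots$ be the orders of the basis elements, both sequences
being continued by $1$'s. Then $n_k\geq m_k$ for all $k$.

\subsection*{Proof}
Suppose that $n_k<m_k$. Multiplication by $n_k$ kills all but at most $k-1$
entries of the frame, so $n_kG$ is generated by $k-1$ elements. But it kills
none of the first $k$ basis elements, so the $p$-group $n_kG$ has rank at
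least $k$, a contradiction.
\QED

\subsection{Proposition}\label{lowprop}
An action with $g_0\leq M$ has $p$-datum $\un{x}^f$ for some admissible $f$.

\subsection*{Proof}
Take a generating vector for the action, with $s\geq 1$ after appending a
zero if necessary. Delete an entry $c_k$ of largest order, say $p^f$. This
leaves a frame with $|c|=p^f$, each of whose periods is either at most $p^f$
or infinite. In the notation of (\ref{compare}), the identity $(\ast)$ and
$g_0\leq M$ give
$$ \sum_{k\geq 1}\bigg(\frac{q}{m_k}-\frac{q}{n_k}\bigg)=w-w_0<\frac{q}{p^f}, $$
and all summands are non-negative. If $m_k\leq p^f$, then the $k$-th summand
is a multiple of $q/p^f$, so it vanishes and $n_k=m_k$. If $m_k>p^f$, then
$n_k>p^f$, so $n_k=\infty$. Thus the frame has $d_f$ handle entries, whence
$f$ is admissible, and it has the same $p$-datum as $B_f$.
\QED


\section{\bf Modifying a basis}\label{upsec}

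\subsection{Proposition}\label{upprop}
Let $N\in\N_0$, with $N$ even if $\epsilon=1$. Then
$M+\frac{1}{2}N\in\spec_0(G)$.

\subsection*{Proof}
By $(\ast)$, it suffices to find a frame of weight $w_0+N$ whose closing
element has order $q$.

{\bf i)}
Dividing $N$ by $p-1$ with remainder, and expanding the quotient in base $p$,
we write
$$ N=b_e+\sum_{i=0}^{e-1}b_i\cdot(p-1)p^{e-1-i}, $$
where $b_0\geq 0$, and $0\leq b_i\leq p-1\leq r_i$ for $0<i<e$, and
$0\leq b_e\leq p-2$. For $p=2$ we have $b_e=0$. For $p$ odd, $b_e$ is even
since $N$ is, so $b_e\leq p-3$. In both cases $b_e$ is even and $b_e<r_e$.

{\bf ii)}
Fix a basis element $z$ of order $q$. Start from the basis together with
$b_0$ zeros, all as branch entries; this frame has weight $w_0$. For each
$0\leq i\leq e$ select $b_i$ of its entries of order $p^i$, never selecting
$z$, and change them as follows.
\begin{itemize}
\item If $i<e$, replace each selected $v$ by $v+p^{e-1-i}z$. This has order
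$p^{i+1}$, so each replacement adds $(p-1)p^{e-1-i}$ to the weight.
\item If $i=e$, make each selected element a handle entry. Each of these
changes adds $1$ to the weight.
\end{itemize}
The new family contains $z$, so it still generates $G$. As $b_e$ is even,
it is a frame, and its weight is $w_0+N$.

{\bf iii)}
The sum of the branch entries has order $q$ as soon as its coordinate at some
basis element of order $q$ is prime to $p$. Its $z$-coordinate is
$b_{e-1}+1$ modulo $p$. We are free to replace the entry $z$ by $-z$, which
changes this to $b_{e-1}-1$. One of these two numbers is prime to $p$, unless
$p=2$ and $b_{e-1}$ is odd. In that case $N$ is odd, so $r_e\geq 2$. Since
$b_e=0$, the coordinate at a second basis element of order $q$ then equals $1$.
\QED


\section{\bf The main result}\label{mainsec}

\subsection{Main Theorem (M\"uller--Sarkar)}\label{mainthm}
Let $p$ be any prime, and let
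$G=\Z_p^{r_1}\oplus\cdots\oplus\Z_{p^e}^{r_e}$ have large invariants.

{\bf a)}
We have $\spec_0(G)=M+\frac{1}{\epsilon}\N_0$. In particular,
$$ \mu_0(G)=\sigma_0(G)=
\frac{1}{2}\cdot\bigg(-1-p^e+\sum_{i=1}^e(p^e-p^{e-i})\cdot r_i\bigg). $$

{\bf b)}
Let $j\in\{0,\dotsc,e\}$ be minimal such that $r_i=p-1$ for all $j<i\leq e$.
Then the $p$-data of the actions of reduced genus $\mu_0(G)$ are exactly
$$ \big(r_1,\dotsc,r_{f-1},r_f+1,0,\dotsc,0;\tfrac{1}{2}(e-f)(p-1)\big),
\quad\textrm{for}\quad j\leq f\leq e, $$
where $e-f$ is required to be even if $p=2$, and where all $x_i$ are zero if
$f=0$. The $p$-datum $(r_1,\dotsc,r_{e-1},r_e+1;0)$ is always among them.

\subsection*{Proof}
{\bf a)}
By (\ref{lowprop}), an action with $g_0\leq M$ has $p$-datum $\un{x}^f$
with $f$ admissible, and then $2(g_0-M)=S_f\geq 0$ by (\ref{sign}). So no
reduced genus is less than $M$. By (\ref{upprop}), all elements of
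$M+\frac{1}{\epsilon}\N_0$ are reduced genera, and by (\ref{integral})
there are no others.

{\bf b)}
By (\ref{lowprop}) and (\ref{basic}), the $p$-data with $g_0=M$ are exactly
the $\un{x}^f$ with $f$ admissible and $S_f=0$. By (\ref{sign}) this means
that $f\geq j$, and that $d_f=(e-f)(p-1)$ is even.
\QED


\section{\bf Examples}\label{exsec}

\subsection{Realizing the spectrum}
Let $G=\Z_3^2\oplus\Z_9$, with basis $u,v,z$ of orders $3,3,9$. Then $M=5$.
For $N=0,2,4$ the construction in (\ref{upprop}) gives the following frames,
none of which has handle entries. The last one needs the change of sign.
$$ \begin{array}{|c|c|c|c|c|}
\hline
N & \textrm{frame} & -c & p\textrm{-datum} & g_0 \\
\hline\hline
0 & (u,\,v,\,z) & u+v+z & (2,2;0) & 5 \\
2 & (u+z,\,v,\,z) & u+v+2z & (1,3;0) & 6 \\
4 & (u+z,\,v+z,\,-z) & u+v+z & (0,4;0) & 7 \\
\hline
\end{array} $$
Each additional branch entry $3z$ raises $g_0$ by $3$. This accounts for all
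of $\spec_0(G)=5+\N_0$, that is, for the genera $46,55,64,\dotsc$.

\subsection{Several minimal data}
Let $G=\Z_3^2\oplus\Z_9^2$. Then $M=9$ and $j=0$. The minimum is attained
by the frames $B_2$, $B_1$ and $B_0$, with $p$-data $(2,3;0)$, $(3,0;1)$ and
$(0,0;2)$, and by no other $p$-datum.


\end{document}
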